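\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theo]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pk}[1]{\mathbb P\{#1\}}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\ve}{\varepsilon}
\newcommand{\wQ}{\widetilde Q}
\newcommand{\tod}{\overset{d}\to}
\newcommand{\op}{o_{\mathbb P}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[Extremes of a sequence of Gaussian suprema]{Extremes of a sequence of suprema of Gaussian processes with trend, without local stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We study the order statistics of the all-time suprema of $n$ Gaussian processes with trend that share a common component. For self-similar, locally stationary processes and a fixed rank, Ji and Peng found Normal, log-Erlang and mixed limits. We remove local stationarity, relax self-similarity to regular variation and tightness, and allow every rank $k=o(n)$ and arbitrary drifts from a compact range. For equal drifts, the randomly centered extremes converge to a Poisson process in all three scenarios. In the self-similar model with a locally fractional common component, we then expand the order statistics down to the scale of their spacings. This reveals a second trichotomy inside the Normal scenario.

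\section{Introduction}

Let $X_1,X_2,\ldots$ be independent and identically distributed centered Gaussian processes on $[0,\infty)$, and let $X$ be a centered Gaussian process independent of them. All these processes have continuous paths and start at $0$. Given positive constants $\sigma_0,\beta,c_i$, put
\[
Q_i=\sup_{t\ge0}\big(X_i(t)+\sigma_0X(t)-c_it^\beta\big),\qquad \wQ_i=\sup_{t\ge0}\big(X_i(t)-c_it^\beta\big).
\]
Our subject is $M_n^{(k)}$, the $k$th largest of $Q_1,\ldots,Q_n$. It represents, for instance, the $k$th longest queue in a fork-join network with a common arrival stream.

For Brownian motions with linear drift, Meijer et al.\ \cite{M} proved that $M_n^{(1)}$ is asymptotically Normal. Ji and Peng \cite[Theorem 3.1]{JP} treated self-similar $X_1$ and $X$, with indices $H,H_0<\beta$, equal drifts and fixed $k$. Their limit is Normal if $\beta>2H-H_0$, minus the logarithm of an Erlang variable if $\beta<2H-H_0$, and an independent sum of the two on the boundary. They also proved convergence of moments, and considered unequal drifts of which a positive proportion are minimal. The sequel \cite{JP2} deals with finite time horizons. Both papers rely on exact tail asymptotics of the kind found by H\"usler and Piterbarg \cite{HP}, and therefore assume that $X_1(t)/t^H$ is locally stationary with an index in $(0,2)$.

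We improve the theorem of \cite{JP} as follows.
\begin{itemize}
\item It holds for \emph{every} continuous self-similar Gaussian process, and also for a general class with regularly varying variance. One formula covers all ranks $k=o(n)$ and all drifts in a compact subset of $(0,\infty)$, with control of all moments (Theorem \ref{T1}). Unequal drifts can produce new limit laws.
\item It is suggested in \cite{JP} that a Poisson process approximation may be impossible for lack of mixing. We prove one in all three scenarios, with a centering that depends on $X$ (Theorem \ref{T2}). We also confirm the conjecture of \cite{JP} that the extremal index is $0$ in the Normal scenario.
\item The Normal limit does not distinguish between ranks. We expand $M_n^{(k)}$ with an error smaller than the spacings, and find a new phase transition for the second term (Theorem \ref{T3}). This needs a local condition on $X$, but still none on $X_1$. A further transition is described in Theorem \ref{T4}.
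\end{itemize}

As is usual for exchangeable sequences since Berman \cite{Be}, we condition on the common component. Tail asymptotics are then replaced by Ehrhard's inequality \cite{E}. It makes a transform of the crossing probability concave in the boundary, so that rough asymptotics can be differentiated. For the finer results we use a uniform version of Lifshits' relation \cite{L} between Gaussian tails and Laplace transforms.

Section 2 contains the assumptions and the Gaussian tools. The results are stated in Section 3 and proved in Section 4. The proofs for Section 2 are in the Appendix.

\section{Preliminaries}

We write $\NN$ for a standard Normal variable, $\Phi$ for its distribution function, and $\Psi=1-\Phi$. We put $\Lambda^{(k)}=-\log E_k$, where $E_1<E_2<\cdots$ are the points of a unit Poisson process independent of $\NN$. The positive constant $C$ may change from line to line.

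\subsection{Gaussian processes with regularly varying variance}
Let $\CC$ be the Banach space of continuous $f$ on $[0,\infty)$ with $\|f\|=\sup_s|f(s)|/(1+s^\beta)<\infty$. Let $\CC_0$ be the subspace where $f(s)=o(s^\beta)$ at infinity. Denote the standard deviations of $X_1(t)$ and $X(t)$ by $v(t)$ and $v_0(t)$. Our standing assumption is:
\begin{itemize}
\item[(R)] $v$ and $v_0$ are regularly varying at infinity with indices $H,H_0\in(0,\beta)$. For some $T_0$, the families $\{X_1(T\cdot)/v(T)\}_{T\ge T_0}$ and $\{X(T\cdot)/v_0(T)\}_{T\ge T_0}$ are tight in $\CC_0$.
\end{itemize}
The \emph{self-similar model} is the case where both processes are self-similar, with $v(t)=t^H$ and $v_0(t)=t^{H_0}$.

\begin{prop}\label{P0}
Let $v$ be regularly varying with index $H\in(0,\beta)$. The tightness in (R) holds for $X_1$ if it is self-similar, or if it has stationary increments and $v(t)=O(t^\ve)$ at $0$ for some $\ve>0$. The same is true for $X$.
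\end{prop}

Besides Dudley's entropy bound, we use two classical facts about a continuous centered Gaussian process $Y$; see \cite{E,L2,Le}.
\begin{itemize}
\item[(E)] (Ehrhard) The map $h\mapsto\Phi^{-1}(\pk{Y\le h\text{ everywhere}})$ is concave on any convex set of continuous functions on which it is finite.
\item[(B)] (Borell--TIS) If $\sup Y$ is a.s.\ finite with median $m$, and $\Var Y\le\sigma^2$, then $\pk{\sup Y>m+\sigma x}\le\Psi(x)$ for $x\ge0$, and $\E e^{\sup Y}\le e^{\E\sup Y+\sigma^2/2}$.
\end{itemize}
In particular, (R) and (B) give, for $T\ge T_0$ and $x\ge0$,
\begin{equation}\label{sub}
\pk{\|X_1(T\cdot)\|>xv(T)}+\pk{\|X(T\cdot)\|>xv_0(T)}\le Ce^{-x^2/C}.
\end{equation}

\subsection{Exponential functionals of stationary Gaussian processes}\label{s22}
Let $\xi$ be any continuous centered stationary Gaussian process on $\R$ with unit variance. For $z>0$ define
\[
\LL_z(f;S)=\E\sup_{x\in S}e^{z\xi(x)-z^2/2+f(x)},\qquad \LL_z(f)=\LL_z(f;[-1,1]),\qquad \ell_z(\delta)=\LL_z(0;[0,\delta]).
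\]
This functional is increasing in $f$ and $S$, subadditive in $S$, and invariant under a joint translation of $f$ and $S$. Also $\LL_z(f+y;S)=e^y\LL_z(f;S)$ for constant $y$, and $\LL_z(f;S)\ge e^{\sup_Sf}$. The next statement is a version, uniform in the trend, of the relation in \cite{L}.

\begin{prop}\label{P1}
As $z\to\infty$, uniformly over non-empty compact $S\subset[-1,1]$ and continuous $f$ with $|\max_Sf|\le\sqrt z$,
\[
\pk{\max_S\,(z(\xi-z)+f)>0}=(1+o(1))\Psi(z)\LL_z(f;S).
\]
\end{prop}

Given $\omega>0$, define $\rho\in[0,\infty]$ by requiring that $(\omega\rho)^2$ be the second spectral moment of $\xi$. Put
\[
\JJ_\rho(f)=\frac{\E\sup_{s\in\R}e^{\rho s\NN-\rho^2s^2/2+f(s)}}{\sqrt{1+\rho^2}}\quad(\rho<\infty),\qquad \JJ_\infty(f)=\frac1{\sqrt{2\pi}}\int_\R e^{f(s)}ds.
\]
Then $\JJ_\rho(-s^2/2)=1$. A random argument of $\LL_z$ or $\JJ_\rho$ is always held fixed in the expectation.

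\begin{prop}\label{P2}
Let $F_z$ be continuous on $[-1,1]$. Suppose that $F_z(s/(\omega z))\le C-s^2/C$, and that $F_z(s/(\omega z))\to f(s)$ locally uniformly as $z\to\infty$. Then $\LL_z(F_z)/\ell_z(1/(\omega z))\to C_\rho\JJ_\rho(f)$, where $C_\rho\in(0,\infty)$ depends only on $\rho$.
\end{prop}

\section{Main results}

For a drift $c$ and a level $u$, define
\[
s_c=\Big(\frac H{c(\beta-H)}\Big)^{1/\beta},\qquad t(c,u)=s_cu^{1/\beta},\qquad a(c,u)=\frac{\beta-H}\beta\,\frac{v^2(t(c,u))}u.
\]
Further, let
\[
\mu_n(u)=\sum_{i\le n}\pk{Q_i>u\mid X},\qquad \Lambda_n^{(k)}=-\log\mu_n(M_n^{(k)}).
\]

\begin{theo}\label{T1}
Assume (R). Let the $c_i$, which may depend on $n$, lie in $[c_-,c_+]\subset(0,\infty)$, and let $1\le k=k_n=o(n)$.
\begin{itemize}
\item[(a)] Conditionally on almost every path of $X$, we have $(\Lambda_n^{(j)})_{j\le k}\tod(\Lambda^{(j)})_{j\le k}$ if $k$ is fixed, and $\sqrt k(\Lambda_n^{(k)}+\log k)\tod\NN$ if $k\to\infty$. Thus these variables are asymptotically independent of any sequence of functions of $X$.
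\item[(b)] Choose a level $b$, depending on $n$, so that $p_i=\pk{\wQ_i>b}$ satisfy $\log(k^{-1}\sum_{i\le n}p_i)=O(k^{-1/2})$. Let $y_n$ be the unique root $y$ of
\begin{equation}\label{root}
\sum_{i\le n}p_i\exp\Big(\frac{\sigma_0X(t(c_i,b))-y}{a(c_i,b)}\Big)=e^{-\Lambda_n^{(k)}},
\end{equation}
and put $r=v_0(b^{1/\beta})+v^2(b^{1/\beta})/(b\sqrt k)$. Then
\[
M_n^{(k)}=b+y_n+\op(r),\qquad \limsup_{n\to\infty}\E\big|(M_n^{(k)}-b)/r\big|^p<\infty\quad\text{for all }p>0.
\]
\end{itemize}
\end{theo}

By (E), the tails of the $\wQ_i$ are continuous at high levels, so one can take $\sum p_i=k$ for large $n$. When $c_i\equiv c$, let $b_n$ be any sequence with $n\pk{\wQ_1>b_n}\to1$, and put
\[
t_n=t(c,b_n),\qquad a_n=a(c,b_n),\qquad \lambda_n=\sigma_0v_0(t_n)/a_n.
\]

\begin{korr}\label{C1}
Assume (R) and $c_i\equiv c$. For fixed $k$:
\begin{itemize}
\item[(i)] If $\lambda_n\to\infty$, then $(M_n^{(k)}-b_n)/(\sigma_0v_0(t_n))\tod\NN$.
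\item[(ii)] If $\lambda_n\to0$, then $(M_n^{(k)}-b_n)/a_n\tod\Lambda^{(k)}$.
\item[(iii)] If $\lambda_n\to\lambda\in(0,\infty)$, then $(M_n^{(k)}-b_n)/a_n\tod\Lambda^{(k)}+\lambda\NN$.
\end{itemize}
If instead $k\to\infty$, $k=o(n)$ and $\pk{\wQ_1>b}=k/n$, then in every case
\[
\frac{M_n^{(k)}-b}{\sqrt{\sigma_0^2v_0^2(t(c,b))+a^2(c,b)/k}}\tod\NN.
\]
All moments and absolute moments converge as well.
\end{korr}

In the self-similar model, $\lambda_n=(\sigma_0c\beta/H)\,t_n^{\beta-2H+H_0}$. So (i)--(iii) are the conclusions of \cite[Theorems 3.1 and 3.3]{JP}, now without local stationarity. When that condition holds, the explicit constants of \cite{JP} may be used.

\begin{theo}\label{T2}
Assume (R) and $c_i\equiv c$, and let $D_n=\inf\{u:\mu_n(u)\le1\}$. Conditionally on almost every path of $X$, the point process $\sum_{i\le n}\delta_{(i/n,\,(Q_i-D_n)/a_n)}$ converges in distribution on $[0,1]\times(-\infty,\infty]$ to a Poisson process with intensity $dt\,e^{-x}dx$. Moreover, for fixed $k$,
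\begin{equation}\label{MD}
M_n^{(k)}=D_n+a_n\Lambda_n^{(k)}+\op(a_n),\qquad D_n=b_n+\sigma_0X(t_n)+\op(a_n+v_0(t_n)).
\end{equation}
\end{theo}

\begin{remarks}
(a) In every scenario, $(M_n^{(k)}-M_n^{(k+1)})/a_n$ is therefore asymptotically exponential with mean $1/k$. With $b_n$ in place of $D_n$, the limit process is the same in scenario (ii), and is a Cox process with intensity $dt\,e^{-x+\lambda\NN}dx$ in scenario (iii).

(b) In scenario (i) the extremal index is $0$, as conjectured in \cite[Remarks 3.2(e)]{JP}. By (E), for each $\tau>0$ there are $u_n$ with $n\pk{Q_1>u_n}\to\tau$. All ranks have the same continuous limit law under the same normalisation. Hence, by Markov's inequality,
\[
\pk{M_n^{(1)}>u_n}=\pk{M_n^{(k)}>u_n}+o(1)\le\tau/k+o(1)
\]
for every $k$, and so $\pk{M_n^{(1)}\le u_n}\to1$.

(c) Unequal drifts give further limit laws. Take the self-similar model with $\beta>2H-H_0$, and let $c'<c''$. Let $p',p''$ be the corresponding values of $p_i$, and choose $b$ with $p''=1/n$. Assign $c'$ to $\lfloor1/p'\rfloor=o(n)$ indices and $c''$ to the others. Both groups have weight $1+o(1)$ in \eqref{root}. So for fixed $k$, $b^{-H_0/\beta}(M_n^{(k)}-b)\tod\sigma_0\max(X(s_{c'}),X(s_{c''}))$.
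\end{remarks}

We turn to the error term in scenario (i). For the rest of this section we take the self-similar model, $c_i\equiv c$ and $k$ fixed. The next term depends on the local behaviour of $X$, so we assume that, for some $d_0>0$ and $\nu\in(0,1)$,
\begin{equation}\label{loc}
\E(X(t)-X(s))^2\sim d_0^2|t-s|^{2\nu},\qquad s,t\to1.
\end{equation}
We use Section \ref{s22} with $\xi(x)=e^{-Hx}X_1(e^x)$, $\omega=\sqrt{H(\beta-H)}$ and $z=t_n^H/a_n\sim\sqrt{2\log n}$. Note that $\rho=\infty$ unless $X_1$ is mean square differentiable. Put
\[
\kappa=\frac{\beta-2H+H_0}{\beta-H}<2,\qquad \gamma=d_0\sigma_0(c\beta/H)^{1-\kappa}\omega^{-\nu},\qquad \gamma_n=\gamma z^{\kappa-\nu}.
\]
Then $\lambda_n=\sigma_0(c\beta/H)^{1-\kappa}z^\kappa$, so the transition of \cite{JP} is at $\kappa=0$. Finally, let
\[
\Delta_n(x)=\frac{X(t_ne^x)-X(t_n)}{t_n^{H_0}},\qquad \psi(x)=1-\frac H\beta+\frac H\beta e^{\beta x}-e^{Hx},\qquad F_n=\lambda_n\Delta_n-z^2\psi.
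\]

\begin{theo}\label{T3}
Assume \eqref{loc}. For all $\beta>\max(H,H_0)$,
\begin{equation}\label{full}
U_n:=\frac{M_n^{(k)}-b_n-\sigma_0X(t_n)}{a_n}=V_n+\Lambda_n^{(k)}+\op(1),\qquad V_n:=\log\frac{\LL_z(F_n)}{\LL_z(-z^2\psi)}.
\end{equation}
Let $B$ be a two-sided standard fractional Brownian motion (fBm) with Hurst index $\nu$, independent of $(\NN,\Lambda^{(k)})$. Jointly with $t_n^{-H_0}X(t_n)\tod\NN$, we have:
\begin{itemize}
\item[(a)] If $\kappa<\nu$, then $U_n\tod\Lambda^{(k)}$.
\item[(b)] If $\kappa=\nu$, that is $\beta=H+(H-H_0)/(1-\nu)$, then $U_n\tod\Lambda^{(k)}+\log\JJ_\rho(\gamma B(s)-s^2/2)$.
\item[(c)] If $\kappa>\nu$, then $\gamma_n^{-2/(2-\nu)}U_n\tod\sup_{s\in\R}(B(s)-s^2/2)$.
\end{itemize}
\end{theo}

In case (c), $V_n$ diverges. If $X_1$ has a roughness exponent, the expectation in \eqref{full} can be removed, except on a critical surface.

\begin{theo}\label{T4}
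Assume \eqref{loc}, $\kappa>\nu$, and $\E(\xi(x)-\xi(0))^2=x^{\alpha+o(1)}$ as $x\downarrow0$, with $\alpha\in(0,2]$.
\begin{itemize}
\item[(a)] If $\alpha\kappa<2\nu$, then $V_n=\log\big(\frac{\omega z}{\sqrt{2\pi}}\int_{-1}^1e^{F_n(x)}dx\big)+\op(1)$.
\item[(b)] If $\alpha\kappa>2\nu$, then $V_n=\max_{[-1,1]}F_n+\log(n\Psi(z))+\op(1)$.
\end{itemize}
\end{theo}

For $\alpha\kappa=2\nu$, \eqref{full} holds but we do not simplify it. That case appears to involve fBm seen from its maximum, for which see \cite{Mo}.

As an example, let $X_1$ and $X$ be fBm's and $\beta=1$. Then $\alpha=2H$, $\nu=H_0$ and $\rho=\infty$. The transition of \cite{JP} is at $H=(1+H_0)/2$, and that of Theorem \ref{T3} is at the smaller value $H=1/(2-H_0)$. Below this value, Theorem \ref{T4}(a) applies if $(1-2H)(H-H_0)<0$, and Theorem \ref{T4}(b) applies if $(1-2H)(H-H_0)>0$.

\section{Further results and proofs}

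For a large level $u$ put $T=u^{1/\beta}$ and $w=u/v(T)$, so that $w\to\infty$. Define
\[
\pi_u(h)=\pk{X_1(Ts)>uh(s)\text{ for some }s\ge0},\qquad h_c(s)=1+cs^\beta.
\]
Then $\pk{\wQ_i>u}=\pi_u(h_{c_i})$ and
\begin{equation}\label{cond}
\pk{Q_i>u+y\mid X}=\pi_u\big(h_{c_i}+(y-\sigma_0X(T\cdot))/u\big).
\end{equation}
The following lemma takes the place of exact tail asymptotics.

\begin{lem}\label{L1}
(a) Suppose that, along a sequence, $u\to\infty$, $0\ne\ve\to0$, and $h\to h_c$, $g\to g_0$ in $\CC$. Then
\[
\log\frac{\pi_u(h+\ve g)}{\pi_u(h)}=-\frac{\ve u}{a(c,u)}\big(g_0(s_c)+o(1)\big).
\]
(b) There are $\eta,C>0$ such that, for large $u$, all $c\in[c_-,c_+]$, $0<\ve\le\eta$ and $\|g\|\le\ve/C$,
\[
\pi_u(h_c+g+\ve)\le e^{-\ve w^2/C}\pi_u(h_c),\qquad \pi_u(h_c+g-\ve)\ge e^{\ve w^2/C}\pi_u(h_c).
\]
\end{lem}

\begin{proof}
Take $K$ so large that the convex set $\mathcal U=\{h\in\CC:1/K\le h(s)/(1+s^\beta)\le K\text{ for all }s\}$ contains a ball of fixed radius around each $h_c$, $c\in[c_-,c_+]$. On $\mathcal U$ define $G_u$ by $\pi_u=\Psi(wG_u)$, and let $\Sigma_u(h)=\sup_sv(Ts)/(v(T)h(s))$. By (R), the medians of $\sup_sX_1(Ts)/(v(T)h(s))$ are uniformly bounded. So (B) and the one-point lower bound give
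\[
\Psi(w/\Sigma_u)\le\pi_u\le\Psi((w-C)/\Sigma_u).
\]
The uniform convergence theorem and Potter's bounds \cite[Section 1.5]{BGT} show that $v(Ts)/v(T)\to s^H$ in $\CC$. Hence
\begin{equation}\label{G}
G_u(h)\to G(h):=\inf_{s>0}h(s)/s^H\quad\text{uniformly on }\mathcal U.
\end{equation}
Here $G$ is continuous and bounded away from $0$ and $\infty$. Each $G_u$ is concave by (E).

(a) The infimum defining $G(h_c)$ is attained only at $s_c$, and equals $\beta s_c^{-H}/(\beta-H)$. As $\delta\to0$, $(h_c+\delta g_0)/h_c\to1$ uniformly, so the minimisers $s(\delta)$ for $G(h_c+\delta g_0)$ tend to $s_c$. The difference $G(h_c+\delta g_0)-G(h_c)$ lies between $\delta g_0(s(\delta))s(\delta)^{-H}$ and $\delta g_0(s_c)s_c^{-H}$. Its derivative at $\delta=0$ is therefore $g_0(s_c)s_c^{-H}$.

For a small fixed $\delta>|\ve|$, concavity gives
\[
\frac{G_u(h+\delta g)-G_u(h)}\delta\le\frac{G_u(h+\ve g)-G_u(h)}\ve\le\frac{G_u(h)-G_u(h-\delta g)}\delta.
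\]
Apply \eqref{G} and then let $\delta\downarrow0$. The middle term tends to $g_0(s_c)s_c^{-H}$. The claim follows, since $(\log\Psi)'(x)\sim-x$ and $w^2G(h_c)s_c^{-H}\sim u/a(c,u)$.

(b) Being concave and uniformly bounded, the $G_u$ are uniformly Lipschitz on smaller balls around the $h_c$. For small $\eta$ and $0<|\ve|\le\eta$, concavity gives
\[
\frac{G_u(h_c+\ve)-G_u(h_c)}\ve\ge\frac{G_u(h_c+\eta)-G_u(h_c)}\eta\to\frac{(1+\eta)^{1-H/\beta}-1}\eta\,G(h_c)>0,
\]
uniformly in $c$. If $C$ is large, adding $g$ changes the increment by at most half. Now use $(\log\Psi)'(x)\sim-x$ again.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
\subsubsection{Proof of (a)}
Fix a path of $X$ in $\CC_0$. Choose $u_0$ such that $\pk{Q_i\le u_0\mid X}>0$ for the drift $c_-$. On $(u_0,\infty)$, each function $\Phi^{-1}(\pk{Q_i\le u\mid X})$ is finite, concave and tends to infinity. It is thus continuous and strictly increasing. For fixed $u$, comparison with the drift $c_+$ shows that $\mu_n(u)/n$ is bounded away from $0$.

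Consequently, if $0<x_n=o(n)$, there are $u_n\to\infty$ with $\mu_n(u_n)=x_n$ for large $n$, and $\mu_n(Q_i)<x_n$ if and only if $Q_i>u_n$. These events are conditionally independent. Their probabilities sum to $x_n$, and tend to $0$ uniformly by comparison with $c_-$. So the points $\mu_n(Q_i)$ converge to a unit Poisson process, which proves the first claim. For the second, apply the central limit theorem to the number of these events with $x_n=ke^{-x/\sqrt k}$.

\subsubsection{The moment bound in (b)}
Write $M=M_n^{(k)}$ and take $u=b$. Since $\sum p_i=o(n)$, we have $b\to\infty$. For some $\delta>0$ and all large $n$, we have $1\le r\le b^{1-\delta}$.

Let $x_0\le x\le\eta b/r$, with $x_0$ a large constant, and put $\ve=xr/b$. Then $\ve w^2\ge x/\sqrt k$. By \eqref{sub}, the function $g=-\sigma_0X(T\cdot)/b$ meets the condition of Lemma \ref{L1}(b) outside an event of probability $Ce^{-x^2/C}$. When it does, \eqref{cond} gives
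\[
\mu_n(b+xr)\le ke^{-x/(C\sqrt k)},\qquad \mu_n(b-xr)\ge ke^{x/(C\sqrt k)}.
\]
Let $N$ be a sum of independent indicators with mean $ke^\theta$. Chernoff's inequality bounds $\pk{N\ge k}$ for $\theta<0$, and $\pk{N\le k}$ for $\theta>0$, by $e^{-k(e^\theta-1-\theta)}\le e^{-k\min(\theta^2,|\theta|)/3}$. Therefore
\begin{equation}\label{tail}
\pk{|M-b|>xr}\le Ce^{-x/C},\qquad 0\le x\le\eta b/r.
\end{equation}

It remains to treat the event $|M-b|>\eta b$, whose probability is at most $Ce^{-b^\delta/C}$. By \eqref{sub}, $\pk{Q_i>y}\le Ce^{-y^{\delta'}}$ for some $\delta'>0$ and all $y\ge0$. Hence $\pk{M>y}\le C(n/k)e^{-y^{\delta'}}$. By \eqref{G}, $\log(n/k)\le Cw^2\le Cb^2$. As $M\ge0$, each moment of $M$ is bounded by a power of $b$. The Cauchy--Schwarz inequality now gives $\E[|M-b|^p;|M-b|>\eta b]\to0$. With \eqref{tail}, this proves the moment bound.

\subsubsection{The approximation in (b)}
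Let $S_n(y)$ be the left side of \eqref{root}; it decreases strictly from $\infty$ to $0$. By passing to convergent subsequences, Lemma \ref{L1}(a) yields
\[
\log\frac{\pi_b(h_c+rg/b)}{\pi_b(h_c)}=-\frac{r\,(g(s_c)+o(1))}{a(c,b)},
\]
uniformly for $c\in[c_-,c_+]$ and $g$ in a compact subset of $\CC$. By (R) and \eqref{tail}, the random functions $g=(M-b-\sigma_0X(T\cdot))/r$ are tight in $\CC$. Inserting them and using \eqref{cond}, we find that for each $\ve>0$, with probability tending to one,
\[
S_n(M-b+\ve r)\le\mu_n(M)\le S_n(M-b-\ve r).
\]
Since $\mu_n(M)=S_n(y_n)$, this says that $|M-b-y_n|\le\ve r$. \qed

\subsection{Proofs of Corollary \ref{C1} and Theorem \ref{T2}}
For equal drifts, \eqref{root} gives
\[
y_n=\sigma_0X(t(c,b))+a(c,b)\big(\Lambda_n^{(k)}+\log(np_1)\big).
\]
Take $b=b_n$ when $k$ is fixed. Each normalisation in the corollary is of order $r$, so the corollary follows from Theorem \ref{T1}.

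For Theorem \ref{T2}, fix a path of $X$ in $\CC_0$ and take $u=b_n$. Then $\|X(T\cdot)\|/b_n=\sup_t|X(t)|/(b_n+t^\beta)\to0$. By Lemma \ref{L1}(b), $\mu_n((1+\ve)b_n)\to0$ and $\mu_n((1-\ve)b_n)\to\infty$ for small $\ve>0$. Thus $D_n\sim b_n$, and $\mu_n(D_n)=1$ for large $n$. Apply Lemma \ref{L1}(a) with
\[
h=h_c+(D_n-b_n-\sigma_0X(T\cdot))/b_n,\qquad \ve=a_n/b_n,\qquad g\equiv x.
\]
It gives $\mu_n(D_n+a_nx)\to e^{-x}$, locally uniformly by monotonicity. The $Q_i$ are conditionally independent and identically distributed, so the Poisson limit follows from \cite[Proposition 3.21]{R}. Inserting the tight sequence $x=(M_n^{(k)}-D_n)/a_n$ gives the first part of \eqref{MD}. Comparison with Theorem \ref{T1} gives the second. \qed

\subsection{Proof of Theorem \ref{T3}}
The function $\psi$ is positive away from $0$, and $\psi(x)\sim\omega^2x^2/2$ at $0$. Thus $\psi(x)\ge x^2/C$ for $|x|\le1$, and $\psi(x)\ge(1+e^{\beta x})/C$ for $|x|\ge1$. The process $\Delta_n$ has the law of $X(e^x)-X(1)$. From \eqref{loc}, self-similarity and $\E(X(t)-X(s))^2\ge(t^{H_0}-s^{H_0})^2$, we get
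\begin{equation}\label{inc}
\E(\Delta_n(x)-\Delta_n(x'))^2\asymp|x-x'|^{2\nu},\qquad x,x'\in[-1,1].
\end{equation}

\subsubsection{Proof of \eqref{full}}
We have $b_n/a_n=(1-H/\beta)z^2$ and $ct_n^\beta/a_n=(H/\beta)z^2$. The substitution $t=t_ne^x$ therefore gives the exact identity
\begin{align*}
P_n(y)&:=\pk{Q_1>b_n+\sigma_0X(t_n)+a_ny\mid X}\\
&\phantom{:}=\pk{z(\xi(x)-z)>e^{-Hx}(y-F_n(x))\text{ for some }x\in\R\mid X}.
\end{align*}
Fix $\nu'\in(0,\nu)$. With probability tending to one, $|\Delta_n(x)|\le(1+e^{\beta x})\log z$ on $\R$, and the $\nu'$-H\"older constant of $\Delta_n$ on $[-1,1]$ is at most $\log z$. We work on this event, on which the estimates below are uniform. Put
\[
m=\max_{[-1,1]}F_n\ge0,\qquad q=\log^3z,\qquad S=\{x\in[-1,1]:F_n(x)\ge m-q\}.
\]
By the H\"older bound, $F_n\ge m-1$ on a subinterval of $[-1,1]$ of length $z^{-C}$. Subadditivity and translation invariance then give $e^mz^{-C}\ell_z(1)\le\LL_z(F_n)\le2e^m\ell_z(1)$. The set $[-1,1]\setminus S$ contributes at most $2e^{m-q}\ell_z(1)$. Hence
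\begin{equation}\label{size}
\LL_z(F_n)=e^{m+O(\log z)}\ell_z(1),\qquad \LL_z(F_n;S)\sim\LL_z(F_n).
\end{equation}

Let $|y-m|\le\log^2z$. On $S$ we have $z^2\psi\le C\lambda_n\log z+q$. Since $\kappa<2$, it follows that $|x|\le z^{-\delta}$ on $S$, for some $\delta>0$. Thus $e^{-Hx}(y-F_n)=y-F_n+o(1)$ on $S$. By Proposition \ref{P1} and \eqref{size}, a crossing in $S$ has probability
\[
(1+o(1))\Psi(z)e^{-y}\LL_z(F_n)\ge e^{-z^2/2-2\log^2z}\ell_z(1).
\]
On $\R\setminus S$ we have $e^{-Hx}(y-F_n(x))\ge q(1+|x|)/C$. For $|x|\le1$ this follows from the definition of $S$, and for $|x|>1$ from the bounds on $\psi$ and $\Delta_n$. Markov's inequality gives
\[
\pk{\max_{[j,j+1]}z(\xi-z)>s}\le e^{-s-z^2/2}\ell_z(1).
\]
Summing over $j\in\mathbb Z$, a crossing outside $S$ has probability at most $Ce^{-q/C-z^2/2}\ell_z(1)$, which is negligible. So
\begin{equation}\label{Pn}
P_n(y)\sim\Psi(z)e^{-y}\LL_z(F_n)\quad\text{uniformly for }|y-m|\le\log^2z.
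\end{equation}

The same argument applies to the path $X\equiv0$ with $y=m=0$, and gives
\begin{equation}\label{zero}
1/n\sim\pk{\wQ_1>b_n}\sim\Psi(z)\LL_z(-z^2\psi).
\end{equation}
Using \eqref{size} for both paths, we also get
\begin{equation}\label{Vm}
V_n=m+O(\log z).
\end{equation}
We may therefore take $y=V_n\pm\ve$ in \eqref{Pn}, and obtain $nP_n(V_n\pm\ve)\to e^{\mp\ve}$. Hence $D_n=b_n+\sigma_0X(t_n)+a_n(V_n+\op(1))$, and \eqref{MD} yields \eqref{full}.

\subsubsection{Proof of (a)--(c)}
Given $\theta_n\to0$, let $W_n(s)=\Delta_n(\theta_ns)/(d_0\theta_n^\nu)$ for $|s|\le1/\theta_n$, extended by constants beyond. By \eqref{loc} and \eqref{inc}, $W_n\tod B$ locally uniformly, and $\E\max_{|s|\le2^j}|W_n(s)|\le C2^{j\nu}$. As $\nu<1$, the convergence holds in the norm $\sup_s|f(s)|/(1+|s|)$. Moreover,
\[
2\operatorname{Cov}(X(e^x)-X(1),X(1))=e^{2H_0x}-1-\E(X(e^x)-X(1))^2=o(|x|^\nu).
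\]
With Theorem \ref{T1}(a), this shows that $(W_n,t_n^{-H_0}X(t_n),\Lambda_n^{(k)})\tod(B,\NN,\Lambda^{(k)})$, with independent components.

If $\kappa\le\nu$, take $\theta_n=1/(\omega z)$. Then $F_n(\theta_ns)=\gamma_nW_n(s)-z^2\psi(\theta_ns)$. Proposition \ref{P2} applies to the denominator in $V_n$, and to the numerator along any sequence of paths $W_n$ that converges in the above norm. By the extended continuous mapping theorem, $V_n\tod\log\JJ_\rho((\lim\gamma_n)B(s)-s^2/2)$, jointly with the other variables. This proves (a) and (b).

If $\kappa>\nu$, take $R_n=\gamma_n^{2/(2-\nu)}$ and $\theta_n=\sqrt{R_n}/(\omega z)$. Up to constants, $R_n$ is a positive and $\theta_n$ a negative power of $z$. We have
\begin{equation}\label{scal}
F_n(\theta_ns)/R_n=W_n(s)-\psi(\theta_ns)/(\omega\theta_n)^2,\qquad|s|\le1/\theta_n.
\end{equation}
The subtracted term is at least $s^2/C$, and tends to $s^2/2$ locally uniformly. Hence $m/R_n\tod\sup_s(B(s)-s^2/2)$, and (c) follows from \eqref{full} and \eqref{Vm}. \qed

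\subsection{Proof of Theorem \ref{T4}}
Keep $m,q,S$, and the $\theta_n$ of \eqref{scal}. Let $p_*=\kappa/\nu>1$ and $L=\theta_n\log z$. By \eqref{scal}, $S\subset[-L,L]$ with probability tending to one. For each $p>p_*$,
\begin{equation}\label{osc}
\sup\{|F_n(x)-F_n(x')|:|x|,|x'|\le2L,\ |x-x'|\le z^{-p}\}=\op(1).
\end{equation}
For the term $\lambda_n\Delta_n$, use the H\"older bound with $p\nu'>\kappa$. The term $z^2\psi$ varies by at most $Cz^{2-p}L$, and $z^{2-p}\theta_n\asymp\lambda_n\theta_n^{\nu-1}z^{-p}\le\lambda_nz^{-p\nu}$.

\subsubsection{Proof of (a)}
Choose $p_*<p<p'<2/\alpha$. Cover $[-L,L]$ by adjacent cells of length $\delta=z^{-p}$. We claim that, in probability,
\begin{equation}\label{add}
\LL_z(F_n)\sim\delta^{-1}\ell_z(\delta)\int_{-1}^1e^{F_n(x)}dx.
\end{equation}
The complement of $S$ is negligible on both sides, by \eqref{size} and because the integral is at least $e^mz^{-C}$. Subadditivity and \eqref{osc} then give the upper bound.

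For the lower bound, remove a piece of length $z^{-p'}$ from the right end of each cell. The function $\ell_z$ is concave, by stationarity and the inequality $\max_{I\cup J}+\max_{I\cap J}\le\max_I+\max_J$ for overlapping intervals. Hence $\ell_z(\delta-z^{-p'})\ge(1-z^{p-p'})\ell_z(\delta)$. Let $A_j$ be the maximum of $e^{z\xi-z^2/2+F_n}$ over the $j$th shortened cell. Then
\[
\max_jA_j\ge\sum_jA_j-\sum_{i<j}\sqrt{A_iA_j}.
\]
Points $x,x'$ in different shortened cells satisfy $z^{-p'}\le|x-x'|=o(1)$. So the variance of $z(\xi(x)+\xi(x'))/2$ is at most $z^2-z^\ve$, for some $\ve>0$. By Dudley's bound, the expected maximum of this field over a square of side at most $z^{-3/\alpha}$ is $o(1)$. Covering by such squares and applying (B) gives
\[
\sum_{i<j}\E[\sqrt{A_iA_j}\mid X]\le z^Ce^{m-z^\ve/2}=o(\LL_z(F_n)).
\]
This proves \eqref{add}. The proof applies equally to $-z^2\psi$, and $\int_{-1}^1e^{-z^2\psi}\sim\sqrt{2\pi}/(\omega z)$. Dividing the two estimates gives (a).

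\subsubsection{Proof of (b)}
We first show that $S$ is short, by the integration by parts for Gibbs measures familiar from spin glass theory; see \cite{Ta}. Let $x,x'$ be independent samples from the measure on $[-1,1]$ with density proportional to $e^{F_n/q}$, and write $\langle\cdot\rangle$ for the average over them. In law, we may replace $\Delta_n(x)$ by $X(e^x)$ in this density.

For each $r\in(0,2]$, the process $X(e^x)$ is a sum of two independent centered Gaussian processes, one of which, $Z$, satisfies on $[-1,1]$
\[
\E\max Z\le Cr^\nu\sqrt{\log(4/r)},\qquad d_Z^2(x,x'):=\E(Z(x)-Z(x'))^2\ge|x-x'|^{2\nu}/C\ \text{ if }|x-x'|\le2r.
\]
For $r$ bounded away from $0$, take the whole process. For small $r$, let $\mu$ be the spectral measure of $e^{-H_0x}X(e^x)$. Averaging the variance of the increments of this process over lags in $[0,1/N]$ gives $\int\min(1,y^2/N^2)\mu(dy)\le CN^{-2\nu}$ for $N\ge1$. Let $Z$ be $e^{H_0x}$ times the part with frequencies $|y|>N$. Then $\Var Z\le CN^{-2\nu}$, while the increments of the other part have variance at most $CN^{2-2\nu}|x-x'|^2$. Take $N=\delta_0/r$ with a small constant $\delta_0$. Both properties follow from \eqref{inc} and Dudley's bound.

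Gaussian integration by parts in $Z$ gives
\[
\E\max Z\ge\E\langle Z(x)\rangle=\frac{\lambda_n}{2q}\,\E\langle d_Z^2(x,x')\rangle.
\]
Hence $\E\langle1_{\{r<|x-x'|\le2r\}}\rangle\le Cq\lambda_n^{-1}r^{-\nu}\sqrt{\log(4/r)}$. Summing over dyadic scales,
\begin{equation}\label{gibbs}
\E\langle1_{\{|x-x'|>z^{-p}\}}\rangle\le z^{-\nu(p_*-p)+o(1)},\qquad0<p<p_*.
\end{equation}

Now choose $2/\alpha<p<p_*$ and $0<4\ve<\nu(p_*-p)$. The following statements hold with probability tending to one. By \eqref{gibbs} with exponent $p_*-\ve$, some interval of length $2z^{-p_*+\ve}$ has mass at least $1/2$. So the maximal density is at least $z^{p_*-\ve}/4$. By \eqref{osc}, the density is at least $e^{-2}$ times its maximum within distance $z^{-p_*-\ve}$ of any point of $S$. Each such neighbourhood thus has mass at least $z^{-2\ve}/C$.

If $\operatorname{diam}S>2z^{-p}$, it follows that $\langle1_{\{|x-x'|>z^{-p}\}}\rangle\ge z^{-4\ve}/C$. By \eqref{gibbs} and Markov's inequality, the probability of this tends to $0$. Otherwise (B) and Dudley's bound give
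\[
e^m\le\LL_z(F_n;S)\le e^m\ell_z(2z^{-p})\le\exp\big(m+z^{1-p\alpha/2+o(1)}\big)=e^{m+o(1)}.
\]
Together with \eqref{size} and \eqref{zero}, this proves (b). \qed

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{P0}]
In both cases, $X_1(T\cdot)/v(T)$ is tight on compact intervals and $\E\max_{[0,T]}|X_1|\le Cv(T)$ for large $T$. This is immediate under self-similarity. Under stationary increments we may take $\ve<H$. Potter's bounds then give $v(Ts)/v(T)\le Cs^\ve$ for $s\le1$, and Dudley's bound applies. Finally,
\[
\E\sup_{s\ge2^J}\frac{|X_1(Ts)|}{v(T)s^\beta}\le C\sum_{j\ge J}\frac{v(2^{j+1}T)}{v(T)2^{j\beta}}.
\]
By Potter's bounds, this tends to $0$ as $J\to\infty$, uniformly in large $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Put $m=\max_Sf$, $V=\max_S(\xi+(f-m)/z)$ and $V_0=\max_{[-1,1]}\xi$. For large $y$ write
\[
\pk{V>y}=\Psi(y-g(y)),\qquad\pk{V_0>y}=\Psi(y-g_0(y)).
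\]
Since $V$ lies between a standard Normal variable and $V_0$, we have $0\le g\le g_0$. Given $\ve>0$, cover $[-1,1]$ by $N$ intervals on which the median of $\max\xi$ is at most $\ve$. By (B), $\pk{V_0>y}\le N\Psi(y-\ve)\le\Psi(y-2\ve)$ for large $y$. Hence $\ve_z:=\sup_{y\ge z/4}g_0(y)\to0$.

By (E), $g$ is convex. It takes values in $[0,\ve_z]$ on $[z/4,\infty)$, so it is $(4\ve_z/z)$-Lipschitz on $[z/2,\infty)$. There we have $|yg(y)-zg(z)|\le5\ve_z|y-z|$. Thus, uniformly in $y\ge z/2$, $S$ and $f$,
\[
\pk{V>y}=(1+o(1))\Psi(y)\exp\big(zg(z)+O(\ve_z|y-z|)\big).
\]
The probability in the proposition is $\pk{V>z-m/z}\sim\Psi(z)e^{m+zg(z)}$. On the other hand,
\[
\E e^{zV}=\int_\R ze^{zy}\pk{V>y}\,dy\sim e^{z^2/2+zg(z)}.
\]
Here we used dominated convergence in the variable $y-z$ for $y\ge z/2$; the rest of the integral is at most $e^{z^2/4}+e^{z^2/2}\pk{V_0>z/4}=o(e^{z^2/2})$. Since $\LL_z(f;S)=e^{m-z^2/2}\E e^{zV}$, the proof is complete.
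\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Let $\KK_z(f;I)=\E\sup_{s\in I}\exp(z\xi(s/(\omega z))-z^2/2+f(s))$, so that $\KK_z(0;[0,1])=\ell_z(1/(\omega z))$. By subadditivity, the range $|s|\ge J$ contributes at most $2\sum_{j\ge J}e^{C-j^2/C}$ to the ratio in the proposition. It therefore suffices to find the limit of $\KK_z(f;I)/\KK_z(0;[0,1])$ for a fixed continuous $f$ and a compact interval $I$.

Suppose first that $\rho<\infty$, and put $\zeta_z(s)=z(\xi(s/(\omega z))-\xi(0))$. The change of measure with density $e^{z\xi(0)-z^2/2}$, as in \cite{DY}, gives
\[
\KK_z(f;I)=\E\sup_I\exp\big(\zeta_z-\tfrac12\Var\zeta_z+f\big).
\]
The variance of $\zeta_z(s)-\zeta_z(s')$ is at most $\rho^2(s-s')^2$, and tends to this bound. So $\zeta_z(s)\tod\rho s\NN$ in $C(I)$. By (B), $\sup_I|\zeta_z|$ has bounded exponential moments of all orders. The expectations converge, which proves the claim.

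Now let $\rho=\infty$. Write $\xi=\xi_1+\xi_2$ with independent stationary summands, where $\xi_1$ carries the frequencies in $[-N,N]$. Then $\xi_1$ has smooth paths. Its second spectral moment is $(\omega\varrho)^2$, where $\varrho<\infty$ and $\varrho\to\infty$ as $N\to\infty$. Define $\KK_z'$ like $\KK_z$, with $z\xi_2-\frac12z^2\Var\xi_2(0)$ in place of $z\xi-z^2/2$.

Apply the change of measure to $\xi_1$ alone. The corresponding $\zeta_z(s)$ converges to $\varrho s\NN$ uniformly on $I$, almost surely and with bounded exponential moments. Since $\log\KK'_z(\cdot\,;I)$ is $1$-Lipschitz in the uniform norm, we get, for fixed $N$,
\[
\KK_z(f;I)\sim\E\,\KK_z'(f+\varrho s\NN-\varrho^2s^2/2;I)=\frac\varrho{\sqrt{2\pi}}\int_\R\KK_z'\big(f-\varrho^2(s-y)^2/2;I\big)\,dy.
\]
Let $A=\KK_z'(-\varrho^2s^2/2;\R)$, so that $A\ge e^{-1/2}\KK_z'(0;[0,1/\varrho])$. Subadditivity over intervals of length $1/\varrho$ gives, with an absolute constant $C$,
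\[
\KK_z'(-\varrho^2s^2/2;\{|s|\ge\delta\})\le Ce^{-\varrho^2\delta^2/2}A,\qquad\delta\ge0.
\]
By translation invariance, the integrand divided by $A$ is at most $C\exp(\max_If-\varrho^2\operatorname{dist}(y,I)^2/2)$. For $y$ interior to $I$, it tends to $e^{f(y)}$ as $\varrho\to\infty$, uniformly in $z$. So the integral divided by $A$ tends to $\int_Ie^f$, uniformly in $z$. The same holds for $f=0$ and $I=[0,1]$, with the same $A$. Letting $z\to\infty$ and then $N\to\infty$, we obtain $\KK_z(f;I)/\KK_z(0;[0,1])\to\int_Ie^f$.
\end{proof}

\end{document}
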